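# Homogenization of energies on rectifiable cycles: all dimensions, random media, and the critical integrability exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garroni and Vermicelli homogenized periodic, uniformly bounded line energies on closed $\mathbb Z^m$-valued 1-currents in $\mathbb R^n$. We prove homogenization for cycles of every dimension $1\le k\le n-1$, with coefficients in a general normed group, in stationary ergodic media. The upper bound on the energy density need only lie in the Lorentz space $L^{n-1,1}$. For lines, no weaker condition on its distribution suffices. For every $k$, the exponent $n-1$ cannot be lowered, even in periodic media.

## 1. Introduction

### 1.1 Previous results

Garroni and Vermicelli [GV] proved Γ-convergence of $\int\psi(x/\varepsilon,\theta,\tau)\,d\mathcal H^1$ on closed $\mathbb Z^m$-valued 1-currents, for periodic $\psi$ with $c_0|\theta|\le\psi\le c_1|\theta|$. For densities independent of $x$, relaxation is treated in [CGM], and the limit of a fine lattice of multiplicities in [FG].

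In codimension one, periodic homogenization is due to Ambrosio and Braides [AB]. Stochastic homogenization with uniformly bounded coefficients is proved in [CDSZ, BR]. Ruf and Zeppieri [RZ] allow unbounded weights in volume functionals with linear growth, with the same weight in the upper and lower bounds.

In stationary lattice models, Boivin proved the first-passage shape theorem under an $L^{n,1}$ condition [B1], and ergodic theorems for minimal surfaces [B2].

To my knowledge, [GV] remains the strongest homogenization theorem for currents of higher codimension in a heterogeneous medium.

### 1.2 Setting

Let $1\le k\le n-1$. Let $G$ be a normed abelian group with compact closed balls and no nonconstant path of finite length. These are the groups for which the compactness and rectifiability theorems hold [Fl, W2]. Examples are $\mathbb Z^m$, finite groups, and the groups $(\mathbb R^m,|\cdot|^\alpha)$, $0<\alpha<1$, of branched transport.

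A *chain* is a compactly supported flat $G$-chain of finite mass $\mathbf M$. A $k$-chain $T$ is given by a rectifiable set $M$, a multiplicity $\theta\in G\setminus\{0\}$ and an orienting unit $k$-vector $\tau$. Its mass measure is $\|T\|=|\theta|\mathcal H^k\llcorner M$. For open $W$ put
$$\mathbf F_W(T)=\inf\{\mathbf M(X)+\mathbf M(Y):\ \operatorname{spt}(T-X-\partial Y)\cap W=\emptyset\},\qquad \mathbf F=\mathbf F_{\mathbb R^n}.$$
For bounded open $V$, let $\mathcal Z(V)$ consist of the $k$-chains with $\operatorname{spt}\partial T\cap V=\emptyset$, identified when they agree in $V$. We write $T_j\to T$ in $V$ if $\mathbf F_W(T_j-T)\to0$ for all $W\Subset V$. Planes and other locally finite cycles are tacitly truncated far away.

Let $(\sigma_z)$ be a measurable, measure-preserving, ergodic action of $\mathbb R^n$ or $\mathbb Z^n$ on a probability space $(\Omega,\mathbb P)$. Periodic media correspond to $\mathbb Z^n$ acting on a point. Let $\psi(\omega,x,g,\tau)$ and $\Lambda(\omega,x)$ take values in $[0,\infty]$ and be jointly measurable, with Borel σ-algebras in $x,g,\tau$. We assume they are stationary: replacing $\omega$ by $\sigma_z\omega$ is the same as replacing $x$ by $x+z$. We also assume that $\psi$ is unchanged under $(g,\tau)\mapsto(-g,-\tau)$. Then
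$$E_\varepsilon(T,B)=\int_{M\cap B}\psi(\omega,x/\varepsilon,\theta,\tau)\,d\mathcal H^k$$
is well defined for Borel $B$. We omit $B$ when $B=\mathbb R^n$.

Put $p(t)=\int_{[0,1)^n}\mathbb P(\Lambda(\cdot,x)>t)\,dx$. Our hypotheses, with $c_0>0$, are
$$c_0|g|\le\psi(\omega,x,g,\tau)\le\Lambda(\omega,x)|g|,\tag{H1}$$
$$\int_0^\infty p(t)^{1/(n-1)}\,dt<\infty.\tag{H2}$$
Condition (H2) says that $\Lambda\in L^{n-1,1}$. It implies that the mean $\bar\Lambda=\int_0^\infty p(t)\,dt$ is finite.

For $O\in SO(n)$, let $\Pi_O=O(\mathbb R^k\times\{0\})$, oriented by $\tau_O=Oe_1\wedge\dots\wedge Oe_k$. A *cube with frame $O$* is a set $Q=x+\rho\,O(-\frac12,\frac12)^n$. We write $sQ$ for its concentric dilate and $P_{Q,g}=g[\![x+\Pi_O]\!]$ for its central plane with multiplicity $g$. Set
$$\mathbf m(\omega,g,Q)=\inf\{E_1(T):\ T=T\llcorner Q,\ \partial T=\partial(P_{Q,g}\llcorner Q)\},$$
and $Q^O_L=O\big((0,L)^k\times(-L/2,L/2)^{n-k}\big)$.

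### 1.3 Results

**Theorem A.** *Assume (H1) and (H2). There is a deterministic continuous function $\psi_{\rm hom}$, with $c_0|g|\le\psi_{\rm hom}(g,\tau)\le\bar\Lambda|g|$, such that almost surely the following hold for every bounded Lipschitz open set $U$ and every sequence $\varepsilon_j\to0$.*

1. *Every sequence $T_j\in\mathcal Z(U)$ with $\sup_jE_{\varepsilon_j}(T_j,U)<\infty$ has a convergent subsequence.*
2. *The functionals $E_{\varepsilon_j}(\cdot,U)$ Γ-converge on $\mathcal Z(U)$ to*
$$E_{\rm hom}(T,U)=\int_{M\cap U}\psi_{\rm hom}(\theta,\tau)\,d\mathcal H^k.$$

*For every $g$ and $O$,*
$$\psi_{\rm hom}(g,\tau_O)=\lim_{\mathbb N\ni L\to\infty}L^{-k}\,\mathbf m(\omega,g,y+Q_L^O)\tag{1}$$
*for a.e. $(\omega,y)$ and in $L^1(\Omega\times[0,1)^n)$.*

This contains the theorem of [GV]. For $G=\mathbb Z^m$ and bounded masses, our convergence is weak\* convergence [S, Theorem 31.2]. The cell formula of [GV] follows from (1), because for $k=1$ and constant $\Lambda$ a competitor can be extended at bounded cost to a cube that is larger by a bounded amount.

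Elastic line tensions of dislocations grow quadratically in the Burgers vector, so they violate the upper bound in [GV]. The next result covers them.

**Theorem B.** *Let $k=1$, $n\ge3$, and $G=\mathbb Z^m$ with the Euclidean norm. Theorem A remains true, with $\sqrt m\,\bar\Lambda$ in place of $\bar\Lambda$, if the upper bound in (H1) is assumed only for the $m$ standard basis vectors $g$.*

We say that *homogenization fails* if, for $U=(-1,1)^n$, no sequence $E_{\varepsilon_j}(\cdot,U)$ with $\varepsilon_j\to0$ Γ-converges to a functional $\int\bar\psi(\theta,\tau)\,d\mathcal H^k$ with $\bar\psi$ finite and Borel.

**Theorem C.**

1. *Let $k=1$ and $G=\mathbb Z$. Let $\xi$ be any random variable with values in $[2,\infty)$ and $\int_0^\infty\mathbb P(\xi>t)^{1/(n-1)}dt=\infty$. There is a periodic Borel function $a\ge1$, distributed on the unit cell like $\xi$, such that homogenization fails for $\psi=a(x)|g|$.*
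2. *Let $2\le k\le n-1$ and $G=\mathbb Z^2$. Homogenization fails for some periodic $\psi$ satisfying (H1) with $\Lambda\in L^p_{\rm loc}$ for all $p<n-1$.*

Thus the critical exponent is $n-1$ in every codimension. For $k\ge2$ we do not determine the exact endpoint space.

**Method.** With unbounded weights, a correction of small mass can have large energy. The main new step is a gluing result (Proposition 4) that overcomes this by cutting along a well-chosen sphere and filling the cut with a randomly rotated chain inside that sphere. The idea of gaining a dimension on spheres comes from elliptic problems [BC, BS, RS]. We also use subadditive processes as in [DM], recurrence to move base points as in [CDSZ], and the blow-up method of [FM].

## 2. Preliminaries

We use the following standard facts [Fl, W1, W2, DH].

**(F1) Blow-up.** At $\|T\|$-a.e. $x$, the rescalings $(T-x)/r$ converge locally, as $r\to0$, to the tangent plane with multiplicity $\theta(x)$. Their mass measures converge vaguely to that of this plane.

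**(F2) Homotopy and slicing.** Lipschitz push-forwards obey the area and homotopy formulas. In particular, a $k$-cycle $\Delta$ whose support has diameter $r$ satisfies $\mathbf F(\Delta)\le r\mathbf M(\Delta)$. For Lipschitz $f$ and a.e. $s$, the slice
$$\langle T,f,s\rangle=\partial(T\llcorner\{f<s\})-(\partial T)\llcorner\{f<s\}$$
is supported in $\operatorname{spt}T\cap\{f=s\}$. Slicing is additive and anticommutes with $\partial$, and $\int\|\langle T,f,s\rangle\|(B)\,ds\le\operatorname{Lip}(f)\|T\|(B)$.

**(F3) Deformation.** For $h>0$, a cycle $Z$ can be written as $Z'+\partial H$, where $Z'$ is a cycle of a cubical grid of mesh $h$, $\mathbf M(Z')\le C\mathbf M(Z)$ and $\mathbf M(H)\le Ch\mathbf M(Z)$. Both $Z'$ and $H$ lie within distance $Ch$ of $\operatorname{spt}Z$.

**(F4) Compactness.** Mass in an open set is lower semicontinuous. The sets $\{T\in\mathcal Z(V):\|T\|(V)\le C\}$ are sequentially compact. Chains with bounded mass, a given boundary of finite mass, and support in a given compact set form an $\mathbf F$-compact set.

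Part 1 of Theorem A follows at once from (F4) and (H1).

**Reduction to $\mathbb R^n$-actions.** Given a $\mathbb Z^n$-action, pass to its ergodic suspension $\Omega\times[0,1)^n$, where the medium at $(\omega,y)$ is $\psi(\omega,\cdot+y,\cdot,\cdot)$. We will prove Γ-convergence on a translation-invariant event of full measure. Such an event contains $(\omega,0)$ for a.e. $\omega$. So in Sections 2–6 we assume that $\mathbb R^n$ acts. It then suffices to prove (1) for $y=0$.

Write $\Lambda_\varepsilon=\Lambda(\omega,\cdot/\varepsilon)$.

**Lemma 1.** *On an invariant event of full probability, $\Lambda_\varepsilon\,dx\to\bar\Lambda\,dx$ vaguely, and for every bounded Borel set $B$,*
$$\lim_{N\to\infty}\limsup_{\varepsilon\to0}\int_N^\infty|B\cap\{\Lambda_\varepsilon>t\}|^{1/(n-1)}dt=0.\tag{2}$$

*Proof.* Both properties are invariant under translations of the medium. The first is the ergodic theorem. For $n=2$, (2) follows from the ergodic theorem applied to $(\Lambda-N)_+$.

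For $n\ge3$, let $M_t=\sup_{R>0}|B_R|^{-1}|B_R\cap\{\Lambda>t\}|$. Wiener's maximal inequality gives $\mathbb P(M_t>u)\le Cp(t)/u$. Therefore
$$\mathbb E\,M_t^{1/(n-1)}\le\int_0^\infty\min\{1,Cp(t)u^{1-n}\}\,du\le Cp(t)^{1/(n-1)}.$$
By (H2), $\int_0^\infty M_t^{1/(n-1)}dt<\infty$ almost surely. The integral in (2) is at most $C_B\int_N^\infty M_t^{1/(n-1)}dt$, which proves (2). ∎

## 3. Gluing

Integrals in $s$ in this section are upper integrals.

**Lemma 2.** *Let $Q$ be a cube, $\frac12\le a<b\le1$, $W=bQ\setminus\overline{aQ}$, and $D\in\mathcal Z(Q)$. Put $Z_s=\partial(D\llcorner sQ)$. Let $\operatorname{fill}(Z_s)$ be the infimum of the masses of chains in $\partial(sQ)$ with boundary $Z_s$. Then*
$$\int_a^b\mathbf M(Z_s)\,ds\le C\|D\|(W),\qquad\int_a^b\operatorname{fill}(Z_s)\,ds\le C\mathbf F_W(D),\qquad\int_a^b\mathbf F(D\llcorner sQ)\,ds\le C\mathbf F_{bQ}(D),$$
*where $C$ depends only on $n$ and the side of $Q$.*

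*Proof.* We first show that a $(k-1)$-chain $Z$ in $\partial(sQ)$ which is a boundary in $\mathbb R^n$ satisfies $\operatorname{fill}(Z)\le C\mathbf M(Z)$.

Apply (F3) with a small fixed mesh, so that $Z'$ and $H$ lie in a cubical shell around $\partial(sQ)$. The shell is a finite complex homotopy equivalent to $S^{n-1}$. Its augmented integer chain complex is free, and exact in degrees $\le n-2$. So there are integer matrices $J$ with $\partial J+J\partial=\mathrm{id}$ in those degrees. After tensoring with $G$ we get $Z'=\partial JZ'$ and $\mathbf M(JZ')\le C\mathbf M(Z')$. (For $k=1$, the augmentation of $Z'$ vanishes because $Z'$ is a boundary.) Retracting $JZ'+H$ radially onto $\partial(sQ)$ proves the claim.

Now let $f$ be the Lipschitz function with $sQ=\{f<s\}$. Then $Z_s=\langle D,f,s\rangle$, which gives the first estimate.

If $D=X+\partial Y$ in $W$, then $Z_s=\langle X,f,s\rangle-\partial\langle Y,f,s\rangle$ for a.e. $s\in(a,b)$. In particular $\langle X,f,s\rangle$ is a boundary, and
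$$\operatorname{fill}(Z_s)\le C\mathbf M\langle X,f,s\rangle+\mathbf M\langle Y,f,s\rangle.$$
Integrating gives the second estimate.

If $D=X+\partial Y$ in $bQ$, then $D\llcorner sQ=X\llcorner sQ-\langle Y,f,s\rangle+\partial(Y\llcorner sQ)$. This gives the third. ∎

**Lemma 3 (weighted filling).** *Let $\Sigma=\partial(sQ)$ with $\frac12\le s\le1$, and let $w:\Sigma\to[0,\infty]$ be Borel. For $N\ge0$ put*
$$\kappa=\int_N^\infty\mathcal H^{n-1}(\{w>t\})^{1/(n-1)}dt.$$
*Let $A$ be a $k$-chain in $\Sigma$ with $\mathbf M(\partial A)<\infty$, and let $0<r<r_0(n)$. Then there is a chain $A'$ in $\Sigma$ with $\partial A'=\partial A$ and*
$$\int w\,d\|A'\|\le C(Nr+\kappa)\big(r^{-1}\mathbf M(A)+\mathbf M(\partial A)\big).$$
*Here $C$ depends only on $n$ and the side of $Q$.*

*Proof.* After a bi-Lipschitz change of variables, we may assume $\Sigma=S^{n-1}$. Choose $X$ uniformly in the ball of radius $r$ of $\mathfrak{so}(n)$, with the Frobenius norm. Put $h(t,x)=e^{tX}x$ and
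$$A_X=(e^X)_\#A-h_\#([\![0,1]\!]\times\partial A).$$
The homotopy formula gives $\partial A_X=\partial A$. The area formula gives
$$\int w\,d\|A_X\|\le\int w(e^Xx)\,d\|A\|(x)+\int\!\!\int_0^1|X|\,w(e^{tX}x)\,dt\,d\|\partial A\|(x).\tag{3}$$

The map $X\mapsto e^Xx$ is a submersion at $0$, uniformly in $x$ by rotation invariance. So if $r_0$ is small and $B\subset S^{n-1}$ is a Borel set of measure $v$,
$$\operatorname{Prob}(e^{tX}x\in B)\le\min\{1,C(tr)^{1-n}v\}\qquad(0<t\le1).$$
We claim that both
$$r\operatorname{Prob}(e^Xx\in B)\qquad\text{and}\qquad\mathbb E_X\int_0^1|X|\,\mathbf 1_B(e^{tX}x)\,dt$$
are at most $\min\{r,Cv^{1/(n-1)}\}$. The bound $r$ is clear. For the first quantity, the other bound follows from $\min\{1,u\}\le u^{1/(n-1)}$. For the second, if $n\ge3$, use
$$\int_0^\infty\min\{1,Cu^{1-n}v\}\,du\le Cv^{1/(n-1)}.$$
If $n=2$, the path is a simple arc traversed at speed $|X|/\sqrt2$, so the inner integral is at most $\sqrt2\,v$.

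Now write $w=\int_0^\infty\mathbf 1_{\{w>\lambda\}}d\lambda$. Use the bound $r$ for $\lambda<N$ and the other bound for $\lambda\ge N$. The mean of the right side of (3) then satisfies the asserted estimate, so some $X$ does too. ∎

For the rest of this section, fix $\omega$ as in Lemma 1 and a sequence $\varepsilon_j\to0$. Write $E_j=E_{\varepsilon_j}$.

**Proposition 4 (gluing).** *Let $\frac12\le a<b<1$ and $W=bQ\setminus\overline{aQ}$. Let $T_j,S_j\in\mathcal Z(Q)$ have bounded masses in $W$, and suppose $\mathbf F_W(T_j-S_j)\to0$. Then there are $s_j\in(a,b)$ and chains $A_j$ in $\partial(s_jQ)$ such that $E_j(A_j)\to0$ and*
$$\Delta_j=(T_j-S_j)\llcorner s_jQ+A_j$$
*is a cycle. The chain $S_j+\Delta_j$ equals $T_j$ in $s_jQ$, equals $A_j$ on $\partial(s_jQ)$, and equals $S_j$ elsewhere. If $T_j-S_j\to0$ in $Q$, then also $\mathbf F(\Delta_j)\to0$.*

*Proof.* Put $D_j=T_j-S_j$. Call a pair $(s,A)$ admissible for $j$ if:

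- $s\in(a,b)$ and $\|S_j\|(\partial(sQ))=0$;
- $\mathbf F(D_j\llcorner sQ)\le C_*\mathbf F_{bQ}(D_j)$, where $C_*=5C/(b-a)$ with $C$ from Lemma 2;
- $A$ lies in $\partial(sQ)$ and $\partial A=-\partial(D_j\llcorner sQ)$.

Let $e_j$ be the infimum of $E_j(A)$ over admissible pairs. Since $c_0\mathbf M(A)\le E_j(A)$, it suffices to prove $e_j\to0$.

Fix a large $N$. Let $\kappa_j(s)$ be the quantity $\kappa$ of Lemma 3 for $w=\Lambda_{\varepsilon_j}$ on $\partial(sQ)$. Jensen's inequality and the coarea formula give
$$\int_a^b\kappa_j(s)\,ds\le CK_{N,j},\qquad K_{N,j}:=\int_N^\infty|Q\cap\{\Lambda_{\varepsilon_j}>t\}|^{1/(n-1)}dt.$$
Apply Chebyshev's inequality to $\kappa_j$ and to the three integrands of Lemma 2. On a set of $s$ of positive measure, none of these four functions exceeds five times its mean. So there are admissible pairs $(s_j,\tilde A_j)$ with
$$\mathbf M(\tilde A_j)\to0,\qquad\mathbf M(\partial\tilde A_j)\le C,\qquad\kappa_j(s_j)\le CK_{N,j},$$
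where $C$ does not depend on $j$ or $N$.

Lemma 3 and (H1) now give, for each fixed small $r$,
$$\limsup_je_j\le C\big(Nr+\limsup_jK_{N,j}\big).$$
Let $r\to0$, then $N\to\infty$, and use (2). ∎

**Lemma 5.** *Let $V\Subset V'$, $R\in\mathcal Z(V')$, and let $K\subset\overline V$ be compact. There are $S_j\in\mathcal Z(V)$ of bounded mass with $S_j\to R$ in $V$ and $\limsup_jE_j(S_j,K)\le\bar\Lambda\|R\|(K)$.*

*Proof.* Let $K_r$ be the closed $r$-neighbourhood of $K$. The mean of $E_j(R+v,K)$ over translations $v\in B_r$ is at most
$$\int_{K_r}\frac1{|B_r|}\int_{B_r(x)}\Lambda_{\varepsilon_j}(y)\,dy\,d\|R\|(x).$$
By Lemma 1 this tends to $\bar\Lambda\|R\|(K_r)$. Let $r=r_j\to0$ slowly, and take $S_j=R+v_j$ for suitable $v_j\in B_{r_j}$. Then $S_j\to R$ by the homotopy formula. ∎

For $T\in\mathcal Z(V)$ define
$$E'(T,V)=\inf\{\liminf_jE_j(T_j,V):\ T_j\in\mathcal Z(V),\ T_j\to T\text{ in }V\},$$
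and define $E''$ in the same way with $\limsup$. Both are increasing in $V$. By a diagonal argument, both are lower semicontinuous in $T$.

**Lemma 6.** *Let $V\Subset V'$ and $R\in\mathcal Z(V')$. Let $Q_1,\dots,Q_l\subset V$ be disjoint cubes. Then*
$$E''(R,V)\le\sum_iE''(R,Q_i)+\bar\Lambda\|R\|\Big(\overline V\setminus\bigcup_iQ_i\Big).$$
*If $l=1$, the same holds with $E'$ on both sides.*

*Proof.* We may assume the right side is finite. Fix $\frac12\le a<b<1$, and take $S_j$ from Lemma 5 with $K=\overline V\setminus\bigcup_iaQ_i$. In each $Q_i$, use Proposition 4 to glue an almost optimal sequence $T_j^i\to R$ into $S_j$. The resulting chains converge to $R$ in $V$. Their energy in $V$ is at most
$$\sum_iE_j(T_j^i,Q_i)+E_j(S_j,K)+o(1).$$
Let $j\to\infty$ and then $a\to1$. For $E'$, argue along a subsequence realizing the lower limit. ∎

## 4. The energy of planes

### 4.1 The subadditive process

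Fix $g$ and $O$. For an integer box $I=\prod[a_i,b_i)\subset\mathbb R^k$ with longest side $\ell$, put
$$\widehat I=O\big(I^\circ\times(-\ell/2,\ell/2)^{n-k}\big),\qquad P_I=g[\![\Pi_O]\!]\llcorner\widehat I,$$
$$\mathbf m(\omega,I)=\inf\{E_1(T):\ T=T\llcorner\widehat I,\ \partial T=\partial P_I\}.$$
Write $\mathbf m_L(\omega)=\mathbf m(\omega,[0,L)^k)=\mathbf m(\omega,g,Q^O_L)$.

We check that $\mathbf m(\cdot,I)$ is measurable. By (F4), the chains in the closure of $\widehat I$ with boundary $\partial P_I$ form a σ-compact metric space, on which $T\mapsto\|T\|$ is a Borel kernel. Consider the set of $(T,x,\theta,\tau)$, with $\theta\ne0$, for which the rescalings $i(T-x)$ converge as $\mathbb N\ni i\to\infty$ to the plane $\tau$ with multiplicity $\theta$. This set is Borel and has at most two points over each $(T,x)$. By (F1) and the Lusin–Novikov theorem, the multiplicity and orientation can be chosen Borel in $(T,x)$. Hence $E_1$ is jointly measurable in $(\omega,T)$. By the measurable projection theorem, $\mathbf m(\cdot,I)$ is measurable for the completion of $\mathbb P$.

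The process $\mathbf m$ is stationary under $\sigma_{O(z,0)}$, $z\in\mathbb Z^k$. It is subadditive, because competitors for a partition of $I$ lie in disjoint subsets of $\widehat I$. Projecting onto $\Pi_O$, and testing with $P_I$, we get
$$\mathbf m(\omega,I)\ge c_0|g||I|,\qquad\mathbb E\,\mathbf m(\cdot,I)\le\bar\Lambda|g||I|.\tag{4}$$

The Akcoglu–Krengel theorem [AK] states that for a nonnegative, integrable, stationary subadditive process, $L^{-k}\mathbf m_L$ converges almost surely. Call the limit $h$. The convergence also holds in $L^1$, because $L^{-k}\mathbf m_L$ is dominated by averages of shifts of $\mathbf m_1$. Define
$$\phi(g,O)=\mathbb Eh=\lim_LL^{-k}\,\mathbb E\mathbf m_L.$$
The action along $\Pi_O$ need not be ergodic, so we do not yet know that $h$ is constant.

### 4.2 Tilings

For $N\in\mathbb N$ put
$$\mu^N_\varepsilon(\omega)=\varepsilon^k\sum_{z\in N\mathbb Z^k}\mathbf m(\omega,z+[0,N)^k)\,\delta_{\varepsilon O(z,0)}.$$
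By the multiparameter ergodic theorem, almost surely $\mu_\varepsilon^N\to h_N\mathcal H^k\llcorner\Pi_O$ vaguely, where $h_N$ is a random variable with $\mathbb Eh_N=N^{-k}\mathbb E\mathbf m_N$.

Egorov's theorem provides the following events of positive probability.

- For each $N$, an event $\Omega_N$ on which $h_N\le\mathbb Eh_N$ and $\mu^N_\varepsilon$ converges uniformly.
- For each rational $\beta<\operatorname{ess\,sup}h$, an event $\Omega'_\beta$ on which $h>\beta$, $h_1$ is bounded, and both $\mu^1_\varepsilon$ and $L^{-k}\mathbf m_L$ converge uniformly.

Apply the ergodic theorem for the full $\mathbb R^n$-action to the indicators of these countably many events. Almost every $\omega$ then has the following translation-invariant property.

**(R)** For each of these events $\Omega^*$, each $x\in\mathbb R^n$ and each sequence $\varepsilon_j\to0$, there are points $x_j\to x$ with $\omega_j:=\sigma_{x_j/\varepsilon_j}\omega\in\Omega^*$.

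**Proposition 7.** *Let $\omega$ satisfy (R) and the conclusions of Lemma 1.*

1. *If $\Pi=x+\Pi_O$ and $V$ is bounded and open, then $E''(g[\![\Pi]\!],V)\le\phi(g,O)\,\mathcal H^k(\Pi\cap\overline V)$.*
2. *Let $Q$ be a cube with frame $O$ and side $\rho$. If $R\in\mathcal Z(Q)$ equals $P_{Q,g}$ near $\partial Q$, then $E'(R,Q)\ge\phi(g,O)\rho^k$.*

*Moreover, $h=\phi(g,O)$ almost surely.*

*Proof.* Given $N$, $\Omega^*$ and $x$, take $x_j$ and $\omega_j$ from (R). For each $z\in N\mathbb Z^k$, choose a competitor for $\mathbf m(\omega_j,z+[0,N)^k)$ that is optimal up to $\varepsilon_j$. Sum these competitors, scale by $\varepsilon_j$, and translate by $x_j$. The result is a locally finite cycle $S_j$.

Suppose that $h_N\le H$ on $\Omega^*$ and that $\mu^N_\varepsilon$ converges uniformly there. By stationarity, for every compact $K$,
$$\limsup_jE_j(S_j,K)\le H\,\mathcal H^k\big((x+\Pi_O)\cap K\big).\tag{5}$$
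In particular the masses of $S_j$ are locally bounded. Each tile differs from the corresponding flat tile by a cycle of diameter at most $CN\varepsilon_j$. By (F2), $S_j\to g[\![x+\Pi_O]\!]$ locally.

Taking $\Omega^*=\Omega_N$ and letting $N\to\infty$ proves part 1.

For part 2, write $Q=x+\rho Q_1^O$, and construct $S_j$ with $N=1$ and $\Omega^*=\Omega'_\beta$. Let $T_j\to R$ in $Q$. We may pass to a subsequence realizing $\liminf_j E_j(T_j,Q)$ and assume that these energies are bounded. Put
$$L_j=\lceil\rho/\varepsilon_j\rceil,\qquad Q_j=x_j+\varepsilon_jQ^O_{L_j}.$$
(In the two formulas for $Q$ and $Q_j$, the scalings are about the origin.) The cubes $Q_j$ converge to $Q$.

Choose $a<b<1$ with $a$ so close to $1$ that $R=P_{Q,g}$ in $Q\setminus aQ$. Let $\Delta_j$ be given by Proposition 4. For large $j$ we have $\overline{bQ}\subset Q_j$. So $S_j\llcorner Q_j+\Delta_j$, translated and rescaled, is a competitor for $\mathbf m_{L_j}(\omega_j)$. Hence
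$$\varepsilon_j^k\,\mathbf m_{L_j}(\omega_j)\le E_j(T_j,Q)+E_j(S_j,Q_j\setminus aQ)+o(1).$$
Using $\omega_j\in\Omega'_\beta$ and (5), we obtain
$$\beta\rho^k\le\liminf_jE_j(T_j,Q)+(1-a^k)\rho^k\sup_{\Omega'_\beta}h_1.$$
Let $a\to1$ and then $\beta\to\operatorname{ess\,sup}h$. This gives $E'(R,Q)\ge\rho^k\operatorname{ess\,sup}h$, which implies part 2.

Finally, take $R=P_{Q,g}$ and compare with part 1. We get $\operatorname{ess\,sup}h\le\mathbb Eh$, so $h$ is almost surely constant. ∎

## 5. Proof of Theorem A

Fix a countable dense set $\mathcal D\subset G\times SO(n)$. We work on the invariant event of full probability where Lemma 1 holds and (R) holds for every $(g,O)\in\mathcal D$.

### Step 1: almost flat chains

Let $d_Q(D)$ denote $\mathbf F_Q(D)$ computed after rescaling $Q$ and $D$ so that $Q$ has unit side. Let $(g,O)\in\mathcal D$, let $Q$ have frame $O$ and side $\rho$, and put $P=P_{Q,g}$. Suppose that $T\in\mathcal Z(Q)$ satisfies $d_Q(T-P)<\delta^2$, where $\delta\le\frac12$.

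The second estimate of Lemma 2 gives $s\in(1-\delta,1)$ and a chain $A$ in $\partial(sQ)$ such that
$$\Delta=(T-P)\llcorner sQ+A\ \text{ is a cycle},\qquad\mathbf M(A)\le C\delta\rho^k.\tag{6}$$
The cycle $R=P+\Delta$ equals $T$ in $sQ$ and equals $P$ outside $\overline{sQ}$. Proposition 7 and Lemma 6 give
$$\phi(g,O)\rho^k\le E'(R,Q)\le E'(T,sQ)+\bar\Lambda\|R\|(\overline Q\setminus sQ).$$
Therefore
$$\phi(g,O)\rho^k\le E'(T,Q)+C(1+|g|)\delta\rho^k.\tag{7}$$

### Step 2: the effective density

Take any two pairs $(g,O)$ and $(g',O')$. Since $\phi$ is deterministic, we may add them to $\mathcal D$ for this step. Let $Q$ be the unit cube with frame $O$ centred at $0$, and let $T=g'[\![\Pi_{O'}]\!]$. Then
$$d_Q(T-P_{Q,g})\le C\big(|g-g'|+|g|\,|\tau_O-\tau_{O'}|\big),\qquad\mathcal H^k(\Pi_{O'}\cap\overline Q)\le1+C|\tau_O-\tau_{O'}|.$$
If the first bound is less than $\delta^2\le\frac14$, then (7) and part 1 of Proposition 7 give
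$$\phi(g,O)\le\big(1+C|\tau_O-\tau_{O'}|\big)\phi(g',O')+C(1+|g|)\delta.$$
Exchanging the two pairs shows that $\phi(g,O)$ depends only on $(g,\tau_O)$, and does so continuously. Call it $\psi_{\rm hom}(g,\tau_O)$.

The same argument applies when $(g',\tau_{O'})=(-g,-\tau_O)$, since then $T=P_{Q,g}$. So $\psi_{\rm hom}$ has the symmetry required to define $E_{\rm hom}$. Its bounds follow from (4), and formula (1) follows from Proposition 7.

### Step 3: good cubes

Let $T\in\mathcal Z(U)$, put $f=\psi_{\rm hom}(\theta,\tau)/|\theta|$, and fix $\eta\in(0,\frac12)$. For $\|T\|$-a.e. $x\in U$ there are $\delta\in(0,\eta)$ and $(g,O)\in\mathcal D$ with the following property. For all small $\rho$, the cube $Q$ with centre $x$, frame $O$ and side $\rho$ satisfies
$$\begin{gathered}d_Q(T-P_{Q,g})<\delta^2,\\ (1+|g|)\delta\rho^k+\|T\|(\overline Q\setminus(1-\delta)Q)\le\eta\|T\|(Q),\\ \big|\psi_{\rm hom}(g,\tau_O)\rho^k-f(x)\|T\|(Q)\big|+\big|E_{\rm hom}(T,Q)-f(x)\|T\|(Q)\big|\le\eta\|T\|(Q).\end{gathered}\tag{8}$$
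Indeed, let $x$ be a Lebesgue point of $f$ at which (F1) holds. As $\rho\to0$, $\rho^{-k}\|T\|(Q)$ has a limit, and this limit tends to $|\theta(x)|>0$ as $\tau_O\to\tau(x)$. So it suffices to choose first $\delta$ small, then $(g,\tau_O)$ close to $(\theta(x),\tau(x))$, and finally $\rho$ small.

### Step 4: the lower bound

Let $T_j\to T$ in $U$ with $\liminf_j E_j(T_j,U)<\infty$. Along a subsequence realizing this lower limit, the measures $E_j(T_j,\cdot)$ converge vaguely in $U$ to a measure $\nu$. For the cubes of Step 3, (7) and (8) give
$$\nu(\overline Q)\ge E'(T,Q)\ge(f(x)-C\eta)\|T\|(Q).$$
Letting $\rho\to0$ and then $\eta\to0$ shows that $d\nu/d\|T\|\ge f$ almost everywhere. Hence
$$\liminf_jE_j(T_j,U)\ge\nu(U)\ge E_{\rm hom}(T,U).$$

### Step 5: the upper bound

First suppose that $T\in\mathcal Z(U')$ for some $U'\Supset U$. The closed cubes of Step 3 are convex, have bounded eccentricity, and finely cover $\|T\|$-almost all of $U$. By Morse's covering theorem [FL], there are finitely many disjoint such cubes $\overline Q_i\subset U$, with sides $\rho_i<\eta$, such that $\|T\|(U\setminus\bigcup\overline Q_i)<\eta$.

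Let $s_i$ and $\Delta_i$ be given by (6), and put $T_\eta=T-\sum_i\Delta_i$. By (8) and the bounds on $\psi_{\rm hom}$, we have $\mathbf M(\Delta_i)\le C\|T\|(Q_i)$. So (F2) gives $\mathbf F(T-T_\eta)\le C\eta\|T\|(U)$.

The chain $T_\eta$ equals $P_{Q_i,g_i}$ in $s_iQ_i$. Lemma 6, Proposition 7, (6) and (8) give
$$\begin{aligned}E''(T_\eta,U)&\le\sum_i\psi_{\rm hom}(g_i,\tau_{O_i})\rho_i^k+\bar\Lambda\|T_\eta\|\Big(\overline U\setminus\bigcup_is_iQ_i\Big)\\&\le E_{\rm hom}(T,U)+\bar\Lambda\|T\|(\partial U)+C\eta\big(1+\|T\|(U)\big).\end{aligned}$$
By lower semicontinuity of $E''$,
$$E''(T,U)\le E_{\rm hom}(T,U)+\bar\Lambda\|T\|(\partial U).\tag{9}$$

Now let $T\in\mathcal Z(U)$ be arbitrary, represented by $T\llcorner U$. Since $U$ is Lipschitz, the flow $\Phi_t$ of a smooth outward transversal vector field satisfies $\Phi_t(U)\supset\overline U$ for small $t>0$. So (9) applies to $T_t=(\Phi_t)_\#T$.

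As $t\to0$, the homotopy formula gives $T_t\to T$ in $U$. The area formula and the continuity of $\psi_{\rm hom}$ give $\limsup_tE_{\rm hom}(T_t,U)\le E_{\rm hom}(T,U)$. Finally,
$$\|T_t\|(\partial U)\le C\|T\|\big(\{x\in U:\operatorname{dist}(x,\partial U)\le Ct\}\big)\to0.$$
Lower semicontinuity gives $E''(T,U)\le E_{\rm hom}(T,U)$. ∎

## 6. Proof of Theorem B

The upper bound in (H1) was used only in (4), Lemma 5 and Proposition 4. We reprove these three statements.

Every integral 1-current is a countable sum of simple arcs and simple loops, with additive masses and boundary masses [Fe, 4.2.25]. Apply this to each coordinate of a $\mathbb Z^m$-chain $R$ with $\mathbf M(\partial R)<\infty$. Then $R$ is a sum of curves $\gamma_i$, each carrying a basis vector, with
$$\sum_i\|\gamma_i\|\le\sqrt m\,\|R\|,\qquad\sum_i\|\partial\gamma_i\|\le\sqrt m\,\|\partial R\|.$$

*Estimate (4).* Join the endpoints of $P_I$ inside $\widehat I$ by $|g|_1\le\sqrt m|g|$ nearly straight polygonal arcs that meet only at their ends. Let each carry plus or minus a basis vector, with sum $g$. This gives (4) with the constant $\sqrt m\,\bar\Lambda$.

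*Lemma 5.* By slicing, restrict $R$ to a neighbourhood of $\overline V$ so that its boundary has finite mass and avoids $\overline V$. Decompose it, and translate the curves by independent uniform vectors in $B_r$. By Fubini's theorem, almost surely any two translated curves meet in an $\mathcal H^1$-null set. The averaging argument then applies with the extra factor $\sqrt m$. The translated sum is within flat distance $Cr$ of $R$ in $V$.

*Proposition 4.* Decompose $\tilde A_j$ and discard the loops, which leaves finitely many arcs. Apply Lemma 3 to these arcs one at a time, with $G=\mathbb Z$. Replace each resulting current by a simple arc contained in it with the same endpoints. At each stage let $w=\Lambda_{\varepsilon_j}$, redefined to be $+\infty$ on the arcs already constructed.

Since $n\ge3$, those arcs are $\mathcal H^{n-1}$-null, so $\kappa$ is unchanged. Each new arc has finite weighted length, so it meets the earlier ones in an $\mathcal H^1$-null set. The energies therefore add, and summing the estimates of Lemma 3 gives the same bound on $\limsup_je_j$ as before. ∎

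## 7. Proof of Theorem C

Let $\Pi_0$ be the span of $e_1,\dots,e_k$, with orientation $\tau_0$. In each example we find $g_0\in G$ with $|g_0|=1$, constants $C_1<C_2$, and $\rho>0$, such that along every sequence $\varepsilon_j\to0$:

- **(a)** $E''(\pm g_0[\![\Pi_0]\!],U)\le C_1\mathcal H^k(\Pi_0\cap U)$.
- **(b)** $E'(R_t,U)\ge C_2\mathbf M(R_t)$ for $0<t<\rho$, where $R_t=\partial\big(g_0[\![[0,\rho]^k\times[0,t]\times\{0\}]\!]\big)$.

This suffices. If a finite limit density $\bar\psi$ existed, (a) would give $\bar\psi(\pm g_0,\tau_0)\le C_1$. The limit energy of $R_t$ would then be at most $2C_1\rho^k+O(t)$, contradicting (b) as $t\to0$.

### 7.1 Lines

Let $d(x)$ be the sup-norm distance from $(x_2,\dots,x_n)$ to $\mathbb Z^{n-1}$. On the unit cell, $(2d)^{n-1}$ is uniformly distributed in $[0,1]$. Let $\xi^*:(0,1]\to[2,\infty)$ be nonincreasing with the law of $\xi$, and put $w(r)=\xi^*((2r)^{n-1})$. Define
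$$a=w(d)\ \text{ on }\{d>0\},\qquad a=1\ \text{ on the lines }\{d=0\}.$$
Then $a$ has the required distribution, and
$$\int_0^{1/2}w(r)\,dr=\frac12\int_0^\infty\mathbb P(\xi>t)^{1/(n-1)}dt=\infty.$$
Since $w$ is finite and nonincreasing, the divergence occurs at $0$. Property (a) holds with $g_0=1$ and $C_1=1$.

Let $T\in\mathcal Z(U)$ have $E_\varepsilon(T,U)<2$. Let $\ell$ be one of the lines $\{d(\cdot/\varepsilon)=0\}$ that meets $U$, and let $f$ be the sup-norm distance to $\ell$. By slicing,
$$\int_0^{\varepsilon/2}w(r/\varepsilon)\,\|\langle T,f,r\rangle\|(U)\,dr<\infty.$$
The slices have integer mass, so they vanish in $U$ along a sequence $r\to0$. Hence $T\llcorner\ell\in\mathcal Z(U)$, and $T$ has constant multiplicity on $\ell\cap U$. This segment has length $2$, so the multiplicity is zero.

It follows that $E_\varepsilon(T,U)\ge2\min\{1,\|T\|(U)\}$ for all $T\in\mathcal Z(U)$. By lower semicontinuity of mass, (b) holds with $C_2=2$ and $\rho=1/4$.

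### 7.2 Higher dimensions

We attach to a cheap plane a sequence of ever thinner cylinders of high multiplicity. The plane can be used cheaply only together with the cylinders, and the whole family of cylinders cannot be capped at finite cost.

**Construction.** Write $x=(s,y)\in\mathbb R\times\mathbb R^{n-1}$. Put $q=k-1\ge1$ and $Y=[-\frac12,\frac12)^{n-1}$, and fix a small $h>0$. Inside the span of the coordinates $y_1,\dots,y_k$, choose a smooth convex body contained in
$$\{0.1<|y|<0.4,\ 0\le y_k\le h\}.$$
We require its faces at heights $0$ and $h$ to be $q$-discs, and the bottom face $D$ to overlap $\{y/2:y\in D\}$ in a relatively open set. A thin rounded disc with centre near $0.25e_1$ and radius near $0.1$ will do.

Let $\Gamma_1$ be the boundary of this body. For $j\ge1$ let $\Gamma_j=\{2^{1-j}y:y\in\Gamma_1\}$. Let $\Gamma_0$ be the $q$-plane containing the top face of $\Gamma_1$. Then $\Gamma_j\cap\Gamma_{j+1}$ contains a fixed positive fraction of the area of both $\Gamma_j\cap Y$ and $\Gamma_{j+1}$. Distinct $\Gamma_j$ of the same parity are disjoint.

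Let $b_j=(1,0)$ for even $j$ and $b_j=(0,1)$ for odd $j$. Put
$$r_j=2^{-j},\qquad N_j=\lceil(1+j)^{-2}r_j^{-q}\rceil,\qquad\mu_j=N_jr_j^q\asymp(1+j)^{-2}.$$
Let $Z^*$ be the sum, over $j\ge0$, of all distinct $\mathbb Z^{n-1}$-translates of $N_jb_j[\![\Gamma_j]\!]$. It is a periodic cycle of locally finite mass. Put $T^*=[\![\mathbb R]\!]\times Z^*$, with periodic Borel data $(M^*,\theta^*,\tau^*)$.

Let $w$ be the periodic function equal to $1+|y|^{-1}\big|\log|y|\big|^3$ on $Y\setminus\{0\}$, with $w(0)=1$. Then $w\in L^p_{\rm loc}$ for all $p<n-1$. For a constant $\lambda\ge2$ to be chosen, define
$$\psi(x,g,\tau)=\begin{cases}|g|&\text{if }x\in M^*,\ g\in\{\pm\theta^*(x)\},\ \tau\in\{\pm\tau^*(x)\},\\ \lambda w(y)|g|&\text{otherwise.}\end{cases}$$
All constants below are independent of $\lambda$.

**Proof of (a).** Take one layer of $T^*$, formed by $\Gamma_0$ and the $\mathbb Z^q$-translates of the $\Gamma_j$, $j\ge1$. With either sign, its energy equals its mass. This is at most $C_1=C\sum_j\mu_j$ per unit area of $\Pi_0$. Filling each $\Gamma_j$, $j\ge1$, by its convex body shows that the $\varepsilon$-rescaled layer converges to $b_0[\![\Pi_0]\!]$. So (a) holds with $g_0=b_0$.

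**Proof of (b).** Let $L\ge4$, and let $T\in\mathcal Z((-L,L)^n)$ have finite energy $\mathcal E=E_1(T,(-L,L)^n)$. In this cube, split $T=uT^*+T^b$ according to the two cases in the definition of $\psi$, with $u\in\{0,\pm1\}$. Then
$$\mathcal E=\mathbf M(uT^*)+\lambda\int w\,d\|T^b\|.$$
For a.e. $s$, the slice of $T$ at $x_1=s$ is $Z_s=u(s,\cdot)Z^*+Z_s^b$, and it has no boundary in $(-L,L)^{n-1}$.

Fix a period cell contained in $(-L,L)^{n-1}$. For notation, take it to be $Y$, and replace $\Gamma_0$ by its part in the interior of $Y$. Choose tubular neighbourhoods $V_j\subset Y$ of $\Gamma_j$, with $V_0$ a product and the others dilates of $V_1$. Take them so thin that $V_j$ meets no other $\Gamma_i$ of the same parity. They have bounded overlap, and $w\ge c(1+j)^3/r_j$ on $V_j$. Let $\pi_j:V_j\to\Gamma_j$ be the projection. Let $\chi_j$ be a cutoff in the normal directions, equal to $1$ near $\Gamma_j$, with $|d\chi_j|\le C/r_j$.

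Let $c_j(s)$ be the mean of $u(s,\cdot)$ on $\Gamma_j$, and put
$$\gamma(s)=\|u(s,\cdot)Z^*\|(Y),\qquad\beta(s)=\int_Yw\,d\|Z_s^b\|,\qquad\beta_j(s)=\|Z_s^b\|(V_j).$$
For a.e. $s$ we have $\sum_j\beta_j/\mu_j\le C\beta<\infty$.

*Rigidity in one slice.* Let $v\in C_c^\infty(\Gamma_j)$ have mean zero and $|v|\le1$. Write $v\,\mathrm{vol}_{\Gamma_j}=d\zeta$, with $\zeta$ compactly supported in $\Gamma_j$ and $|\zeta|\le Cr_j$. For $j\ge1$, this follows by solving Poisson's equation on $\Gamma_1$ and scaling. On the cube $\Gamma_0$, it follows by successive integration.

The form $d(\chi_j\pi_j^*\zeta)$ is bounded by $C$, and the $b_j$-component of the cycle $Z_s$ annihilates it. Hence $N_j|\int_{\Gamma_j}uv|\le C\beta_j$. Taking the supremum over $v$ gives
$$\frac1{\mathcal H^q(\Gamma_j)}\int_{\Gamma_j}|u-c_j|\le C\frac{\beta_j}{\mu_j}.$$
Comparing on $\Gamma_j\cap\Gamma_{j+1}$, we get $|c_j-c_{j+1}|\le C(\beta_j/\mu_j+\beta_{j+1}/\mu_{j+1})$. So $c_\infty(s)=\lim_jc_j(s)$ exists, and the mean of $|u-c_\infty|$ on every $\Gamma_j$ is at most $C\beta$. Summing over $j$ with weights $\mu_j$, and separately using $j=0$, yields
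$$\gamma\le C(|c_\infty|+\beta),\qquad|c_\infty|\le C(\gamma+\beta).\tag{10}$$

*The function $c_\infty$ is a.e. constant.* For $j\ge1$ let $\alpha_j=\chi_j\pi_j^*\mathrm{vol}_{\Gamma_j}$. Then $|\alpha_j|\le C$ and $|d\alpha_j|\le C/r_j$. For a.e. $s<s'$,
$$(Z_{s'}-Z_s)(\alpha_j)=\big(T\llcorner\{s<x_1<s'\}\big)(d\alpha_j).$$
The part $uT^*$ contributes nothing on the right, because its tangent planes contain the $x_1$-direction and $d\alpha_j$ has no $dx_1$ term. The part $T^b$ contributes at most $C(1+j)^{-3}\mathcal E$, by the lower bound for $w$ on $V_j$. Take the $b_j$-component and divide by $\mu_j$:
$$|c_j(s')-c_j(s)|\le C\,\frac{\beta_j(s)+\beta_j(s')}{\mu_j}+\frac{C\mathcal E}{1+j}.$$
The right side tends to $0$ as $j\to\infty$, so $c_\infty(s)=c_\infty(s')$.

*Conclusion.* By (10), for a.e. $s$ and $s'$,
$$\gamma(s)\le C\big(\beta(s)+\beta(s')+\gamma(s')\big).$$
Integrate over $|s|<L/\lambda$, average over $s'\in(-L,L)$, and sum over the cells. The sum of the integrals $\int\beta\,ds$ is at most $\mathcal E/\lambda$, and the sum of the integrals $\int\gamma\,ds$ is at most $\mathcal E$. Also $\mathbf M(T^b)\le\mathcal E/\lambda$. We obtain
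$$\|T\|(B_{L/\lambda})\le C_3\,\mathcal E/\lambda.$$
Rescaling with $L=1/\varepsilon$ gives $E_\varepsilon(T,U)\ge(\lambda/C_3)\|T\|(B_{1/\lambda})$ for all $T\in\mathcal Z(U)$ and $\varepsilon\le\frac14$. By lower semicontinuity of mass, (b) holds for small $\rho$ with $C_2=\lambda/C_3$. Choosing $\lambda>C_1C_3$ completes the proof. ∎
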